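\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\lam}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Counting resonances of Dirac operators]{Counting resonances of Dirac operators\\ on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the massive Dirac operator on the half-line with a compactly supported potential. We give short proofs of: 1) the asymptotics of the resonance counting function, with no smoothness assumption, 2) the relation between the modified Fredholm determinant and the Jost function. The asymptotics stated by Iantchenko and Korotyaev fails for an explicit family of potentials. We prove it for all other potentials and find the correct constant for this family.
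\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Dirac operator}
Fix a mass $m>0$. In $L^2(\R_+,\C^2)$ we consider the self-adjoint operators
$$
H_0=J\partial_x+m\sigma_3,\qquad H=H_0+V,
$$
with the boundary condition $u_1(0)=0$, where
$$
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
V=\begin{pmatrix}p_1&q\\q&p_2\end{pmatrix},
$$
and $p_1,p_2,q$ are real and integrable. Put $v=(p_1+p_2)/2$ and $p=(p_1-p_2)/2$. Except in Theorem \ref{T2}, we assume

\smallskip
\noindent{\bf Condition A.} {\it $V\in L^2(\R_+)$, and $\g=\sup\supp V$ is finite and positive.}
\smallskip

Let $\C_\pm=\{\pm\Im\lam>0\}$ and $\Lambda=\C\setminus[-m,m]$. On $\Lambda$ we define
$$
k=\sqrt{\lam^2-m^2},\qquad k_0=\frac{\lam+m}{ik},\qquad
\psi^\pm(x,\lam)=e^{\pm ikx}\binom{\pm k_0}{1},
$$
where $k/\lam\to1$ at infinity, so that $\Im k>0$ in $\C_+$. The eigenvalue equation for $H$ is the system
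\begin{equation}\label{sys}
u'=Au,\qquad A=J(m\sigma_3+V(x)-\lam).
\end{equation}
The Jost solutions $f^\pm(x,\lam)$ are the solutions of \eqref{sys} equal to $\psi^\pm$ for $x\ge\g$. We write $g^\pm(\lam)=f_1^\pm(0,\lam)$ and call $g^+$ the Jost function. With $R_0(\lam)=(H_0-\lam)^{-1}$, the modified Fredholm determinant is
$$
D(\lam)=\det\big[(I+VR_0(\lam))e^{-VR_0(\lam)}\big],\qquad\lam\in\C_+ .
$$
The complex resonances are the zeros in $\C_-$ of its analytic continuation to $\Lambda$. Let $\cN(r)$ be the number of those with modulus at most $r$, counted with multiplicity.

\subsection{Main results}
Iantchenko and Korotyaev \cite[Theorem 1.4]{IK} state that, under Condition A and $V'\in L^1(\R_+)$,
\begin{equation}\label{old}
\cN(r)=\frac{2\g r}{\pi}(1+o(1)),\qquad r\to\infty,
\end{equation}
and that almost all resonances lie in narrow sectors around the real axis. Formula \eqref{old} needs a correction, because some potentials can be removed by a rotation of $\C^2$. Indeed, $J\sigma_3=-\sigma_3J$, so for every real absolutely continuous function $\theta$
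\begin{equation}\label{gauge}
\begin{gathered}
e^{\theta J}(J\partial_x+m\sigma_3)e^{-\theta J}=J\partial_x+m\sigma_3+V_\theta,\\
V_\theta:=\theta'I+m(e^{2\theta J}-I)\sigma_3 .
\end{gathered}
\end{equation}
The matrix $V_\theta$ is real and symmetric, and $\Tr V_\theta=2\theta'$. Given $V$, we put
\begin{equation}\label{gstar}
\theta(x)=-\int_x^\infty v(t)\,dt,\qquad
\g_*=\min\{a\ge0:\ V=V_\theta\ \text{a.e. on }(a,\infty)\}.
\end{equation}
Then $0\le\g_*\le\g$, and the equality $V=V_\theta$ means that $m+p+iq=me^{2i\theta}$.

\begin{theorem}\label{T1}
Let $V$ satisfy Condition A. Then $D$ extends analytically to $\Lambda$, all its zeros lie in $\C_-$, and
\begin{equation}\label{count}
\cN(r)=\frac{2\g_* r}{\pi}+o(r),\qquad r\to\infty .
\end{equation}
For every $\delta>0$, only $o(r)$ of these $\cN(r)$ zeros satisfy $-\pi+\delta\le\arg\lam\le-\delta$. If $\g_*=0$, then $D$ has no zeros.
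\end{theorem}

\begin{corollary}\label{C1}
{\rm i)} Under Condition A, formula \eqref{old} holds if and only if there is no $\ve>0$ such that $m+p+iq=me^{2i\theta}$ a.e. on $(\g-\ve,\g)$. In particular, it holds if one of the functions $v,p,q$ vanishes a.e. on some interval $(\g-\ve,\g)$.

{\rm ii)} For every $\g>0$ there is a smooth potential which satisfies Condition A and has no complex resonances.
\end{corollary}

\noindent{\bf Remark.} 1) By part ii), Theorem 1.4 of \cite{IK} is false as stated. Theorem \ref{T1} proves it for every potential for which it is true, without the assumption on $V'$, and gives the correct constant for the others.

2) The gap in \cite{IK} is in the proof of Theorem 1.5 iii). A lemma of Froese is applied there to the term of $g^+$ with coefficient $q+ip$. The other terms carry a factor $\lam^{-1}$, but they can have the same exponential growth in $\C_-$, and cancellation can occur.

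\smallskip
The proof of Theorem \ref{T1} uses an explicit formula for $D$. This formula also gives the other main result of \cite{IK}, Theorem 1.3 there. To state it, let $\Omega_0=\int_0^\infty v\,dx$ and
\begin{equation}\label{T}
T(\lam)=\int_0^\infty\Big(\frac{k_0p_1}{2}(e^{2ikx}-1)+\frac{p_2}{2k_0}(e^{2ikx}+1)+qe^{2ikx}\Big)dx .
\end{equation}
For real $\lam\ne\pm m$ put $\Omega(\lam)=\frac1{2i}\Tr V(R_0(\lam+i0)-R_0(\lam-i0))$, where the trace is the integral of the kernel over the diagonal. For real $\lam$ with $|\lam|>m$, the scattering matrix is $\cS=-\ol{g^+}/g^+$ and the scattering phase is $\phi_{\rm sc}=\arg g^++\pi/2$.

\begin{theorem}\label{T2}
Let $V\in L^1(\R_+)\cap L^2(\R_+)$, and let $f^+$ be normalized by $e^{-ikx}f^+\to(k_0,1)^\top$ as $x\to\infty$. Then $g^+$ and $D$ are analytic in $\C_+$ and continuous up to $\R\setminus\{\pm m\}$, and
\begin{equation}\label{gD}
g^+=k_0De^{T}.
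\end{equation}
The function $\Omega$ is continuous on $\R\setminus\{\pm m\}$ and vanishes on $(-m,m)$. For real $\lam$ with $|\lam|>m$,
\begin{gather}
\Omega(\lam)=\int_0^\infty\Big(p_1\frac{\lam+m}{k}\sin^2kx+p_2\frac{k}{\lam+m}\cos^2kx+q\sin2kx\Big)dx,\label{Om}\\
\cS(\lam)=\frac{\ol{D(\lam+i0)}}{D(\lam+i0)}\,e^{-2i\Omega(\lam)},\qquad
\phi_{\rm sc}(\lam)=\Omega(\lam)+\arg D(\lam+i0).\label{S}
\end{gather}
The branches are fixed by $\arg D(iy)\to0$ and $\arg g^+(iy)\to\Omega_0-\pi/2$ as $y\to+\infty$. If also $V'\in L^1(\R_+)$, then
\begin{equation}\label{Cauchy}
T(\lam)=i\Omega_0+\frac1\pi\int_\R\frac{\Omega(t)-\Omega_0}{t-\lam}\,dt,\qquad\lam\in\C_+.
\end{equation}
\end{theorem}

\noindent{\bf General comments.} For Schr\"odinger operators on the line, the counting asymptotics is due to Zworski \cite{Z87}. Other proofs were given by Froese \cite{F97} and Simon \cite{S00}. Iantchenko and Korotyaev treated massless Dirac operators in \cite{IK13}, the present operator in \cite{IK}, and radial operators in \cite{IK14}. In \cite{IK} the growth of the Jost function is studied by a high-energy expansion, integration by parts and Froese's lemma. The determinant is studied through the spectral representation of $H_0$ and the scattering matrix. For massless operators with traceless $L^2$ potentials, Korotyaev and Mokeev \cite{KM} removed the smoothness assumption. They use transformation operators, inverse scattering and the Paley--Wiener theorem.

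The proof below needs none of these tools. Gronwall's inequality and Green's identity give the estimates. If the Jost function grows too slowly, then a certain entire matrix is bounded, hence independent of $\lam$, and this matrix is the rotation in \eqref{gauge}.

This use of Liouville's theorem is modelled on Bennewitz's proof \cite{B01} of the local Borg--Marchenko theorem; see \cite{BEKT} for Dirac operators. Matrices like our $P$ are standard in the method of spectral mappings \cite{FY}. The rotation \eqref{gauge} is classical \cite{LS} and is mentioned in \cite{IK}. Its role in inverse uniqueness is described in \cite{EKT}. We take the entire function $F$ and the use of Levinson's theorem from \cite{IK}, which follows \cite{K11,KS12}. Formula \eqref{gD} is of Jost--Pais type \cite{JP}, and splitting off a Volterra operator is a known way to prove such formulas \cite{GM}. No result of \cite{IK} is used in the proofs. The forbidden domain studied there is not discussed here.

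\smallskip
\noindent{\bf Plan of the paper.} Section \ref{s2} states two classical theorems on entire functions. Sections \ref{s3} and \ref{s4} contain elementary facts about the free and the perturbed system. In Section \ref{s5} we find the type of $F$ and count the zeros of $g^+$. In Section \ref{s6} we compute $D$ and finish the proofs.

\smallskip
\noindent{\bf Notation.} We write $|\cdot|$ for the Euclidean norm and the corresponding matrix norm, and $\cB_2$ for the Hilbert--Schmidt class. Positive constants $C$ depend only on $m$ and $V$.

\section{Entire functions of exponential type}\label{s2}

The first fact is the Phragm\'en--Lindel\"of principle in the four quadrants, followed by Liouville's theorem (see \cite[Lecture 6]{L96}).

\begin{theorem}\label{PL}
An entire function of exponential type which is bounded on the real and imaginary axes is constant.
\end{theorem}

The second is Levinson's theorem (see \cite[Section III.H]{Koo}).

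\begin{theorem}\label{Lev}
Let $F$ be an entire function of exponential type such that, for both signs,
$$
\int_\R\frac{\log(1+|F(t)|)}{1+t^2}\,dt<\infty,\qquad
\limsup_{y\to+\infty}\frac{\log|F(\pm iy)|}{y}=\rho>0 .
$$
Then $F$ has $2\rho r/\pi+o(r)$ zeros in the disc $|\lam|\le r$. For every $\delta>0$, only $o(r)$ of them satisfy $\delta\le|\arg\lam|\le\pi-\delta$.
\end{theorem}

\section{Free Dirac system}\label{s3}

For $V=0$ the matrix in \eqref{sys} is $A_0=J(m\sigma_3-\lam)$. The free system has the solutions $\psi^\pm$ and $\vp^0(x)=(ik_0\sin kx,\ \cos kx)^\top$, and
$$
\det(\psi^+,\psi^-)=2k_0,\qquad \det(\psi^+,\vp^0)=k_0,\qquad k_0^2=-\frac{\lam+m}{\lam-m}.
$$
If $\lam=iy$ with $y\ge1$, then $k=i\kappa$, where $\kappa=\sqrt{y^2+m^2}\in[y,y+m]$, and $k_0=-(m+iy)/\kappa$. Hence, for such $\lam$ and $0\le x\le\g$,
\begin{equation}\label{axis}
|k_0|=1,\qquad -\Im k_0\ge C^{-1},\qquad C^{-1}e^{\mp xy}\le|e^{\pm ikx}|\le Ce^{\mp xy}.
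\end{equation}

For $\lam\in\C_+$ the kernel of the free resolvent is
\begin{equation}\label{R0}
R_0(x,t)=\frac1{k_0}\begin{cases}\psi^+(x)\vp^0(t)^\top,&t<x,\\ \vp^0(x)\psi^+(t)^\top,&x<t.\end{cases}
\end{equation}
Its Hilbert--Schmidt matrix norm is at most $(|k_0|+|k_0|^{-1})e^{-|x-t|\Im k}$. Therefore
\begin{equation}\label{HS}
\|VR_0(\lam)\|_{\cB_2}\le(|k_0|+|k_0|^{-1})(\Im k)^{-1/2}\|V\|_{L^2}.
\end{equation}

\section{Perturbed Dirac system}\label{s4}

\subsection{Estimates of solutions}
Let $M(x,t,\lam)$ be the transfer matrix of \eqref{sys}, so that $u(x)=M(x,t,\lam)u(t)$ for every solution $u$. Let $M_0$ be that of the free system. Both matrices are entire in $\lam$ and real for real $\lam$. Since $\Tr A=0$, their determinants equal $1$, and Wronskians of solutions do not depend on $x$. The functions $f^\pm(x,\lam)=M(x,\g,\lam)\psi^\pm(\g,\lam)$ are analytic in $\Lambda$.

The matrix $J$ is skew-symmetric, so every solution of \eqref{sys} satisfies
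$$
\big|(|u|^2)'\big|=2|\Re(u^*Au)|\le2(|\Im\lam|+m+|V|)\,|u|^2 .
$$
By Gronwall's inequality,
\begin{equation}\label{Gr}
|M(x,t,\lam)|+|M_0(x,t,\lam)|\le Ce^{|x-t||\Im\lam|},\qquad x,t\in[0,\g],\quad\lam\in\C .
\end{equation}

\begin{lemma}\label{L1}
The function $g^+$ has no zeros in $\C_+$. For $y\ge1$ and $0\le x\le\g$,
\begin{equation}\label{est}
|f^+(x,iy)|\le Ce^{-xy},\qquad C^{-1}\le|g^+(iy)|\le C .
\end{equation}
\end{lemma}

\begin{proof}
The upper bounds follow from \eqref{axis} and \eqref{Gr}. Put $w=-\Im(f_1^+\ol{f_2^+})$. Since $V$ is real and symmetric, \eqref{sys} gives Green's identity
\begin{equation}\label{Green}
w'=-\Im\lam\,|f^+|^2 .
\end{equation}
For $\lam\in\C_+$ the solution $f^+$ decays at infinity. Thus $w(0)>0$ and $g^+(\lam)\ne0$.

Let $\lam=iy$. Since $|f^+|^2\ge2w$, the function $e^{2xy}w(x)$ is non-increasing. By \eqref{axis},
$$
|g^+|\,|f^+(0)|\ge w(0)\ge e^{2\g y}w(\g)=e^{2\g y}|e^{ik\g}|^2(-\Im k_0)\ge C^{-1}.
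$$
As $|f^+(0)|\le C$, the lower bound follows.
\end{proof}

\subsection{The function $F$}
Put $\vp(x,\lam)=M(x,0,\lam)(0,1)^\top$ and $F=(\lam-m)g^+g^-$.

\begin{lemma}\label{L2}
The function $F$ extends to an entire function, which is real on $\R$, has finitely many real zeros, and satisfies
\begin{equation}\label{Fb}
|F(\lam)|\le C(1+|\lam|)e^{2\g|\Im\lam|}.
\end{equation}
All zeros of $g^+$ in $\Lambda$ lie in $\C_-$. They coincide, with multiplicities, with the zeros of $F$ in $\C_-$.
\end{lemma}

\begin{proof}
We have $g^\pm=\det(f^\pm,\vp)$. Evaluating this Wronskian at $x=\g$ gives $g^\pm=e^{\pm ik\g}(\pm k_0\vp_2(\g)-\vp_1(\g))$. Hence
$$
F(\lam)=(\lam-m)\vp_1(\g,\lam)^2+(\lam+m)\vp_2(\g,\lam)^2 .
$$
So $F$ is entire and real on $\R$, and \eqref{Gr} gives \eqref{Fb}. For real $\lam$ with $|\lam|>m$, the numbers $\lam\pm m$ have the same sign and $\vp(\g,\lam)$ is a nonzero real vector. Thus $F(\lam)\ne0$ and $g^+(\lam)\ne0$, and $F$ has finitely many real zeros. Finally, by Lemma \ref{L1}, $g^+$ has no zeros in $\C_+$ and $g^-(\lam)=\ol{g^+(\ol\lam)}$ has none in $\C_-$.
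\end{proof}

\section{Exponential type of the function $F$}\label{s5}

The next lemma is the main step.

\begin{lemma}\label{key}
Let $0\le a\le\g$. Then $g^-(iy)=O(e^{2ay})$ as $y\to+\infty$ if and only if $\g_*\le a$.
\end{lemma}

\begin{proof}
Let $\g_*\le a$. By \eqref{gauge}, $f^-=e^{\theta J}\psi^-$ on $[a,\infty)$. Then \eqref{Gr} and \eqref{axis} give $|f^-(0,iy)|\le Ce^{ay}|\psi^-(a,iy)|=O(e^{2ay})$.

Conversely, let $g^-(iy)=O(e^{2ay})$. We may assume that $a<\g$. For $x\in[a,\g]$ put
$$
P(x,\lam)=M(x,\g,\lam)M_0(\g,x,\lam).
$$
By \eqref{Gr}, this is an entire function of $\lam$ of exponential type, bounded on $\R$. We show that it is also bounded on the imaginary axis. We have
$$
g^+f^-(x)=2k_0\,\vp(x)+g^-f^+(x),
$$
since both sides solve \eqref{sys} and, as $\det(f^+,f^-)=2k_0$, they agree at $x=0$. At $\lam=iy$, by \eqref{Gr} and \eqref{est}, the right side is $O(e^{xy})+O(e^{(2a-x)y})=O(e^{xy})$. The lower bound in \eqref{est} now gives $f^-(x,iy)=O(e^{xy})$. Since $P\psi^\pm(x)=f^\pm(x)$, we obtain for both signs
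$$
P(x,iy)\binom{\pm k_0}{1}=e^{\mp ikx}f^\pm(x,iy)=O(1),\qquad y\to+\infty .
$$
Adding and subtracting, and using $|k_0|=1$, we see that both columns of $P(x,iy)$ are bounded. The same holds as $y\to-\infty$, because $P(x,\ol\lam)=\ol{P(x,\lam)}$. By Theorem \ref{PL}, $P=P(x)$ does not depend on $\lam$.

The matrix $P(x)$ is real and absolutely continuous on $[a,\g]$, with $\det P=1$ and $P(\g)=I$. For each $\lam$ its definition gives
\begin{equation}\label{Peq}
P'=J(m\sigma_3+V-\lam)P-PJ(m\sigma_3-\lam)\qquad\text{a.e. on }(a,\g).
\end{equation}
Comparing $\lam=0$ and $\lam=1$, we get $JP=PJ$. A real matrix with determinant $1$ which commutes with $J$ is a rotation. So $P=e^{\eta J}$, where $\eta$ is real and absolutely continuous, and $\eta(\g)=0$. Multiply \eqref{Peq} by $J^{-1}$ on the left and by $P^{-1}$ on the right. This yields
$$
\eta'I=m\sigma_3+V-me^{2\eta J}\sigma_3,
$$
that is, $V=V_\eta$ a.e. on $(a,\g)$. Taking traces gives $\eta'=v$. Hence $\eta=\theta$ and $\g_*\le a$.
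\end{proof}

\begin{proposition}\label{P1}
The assertions of Theorem \ref{T1} about the zeros of $D$ hold for the zeros of $g^+$ in $\Lambda$.
\end{proposition}

\begin{proof}
If $\g_*=0$, then $f^\pm=e^{\theta J}\psi^\pm$ on $\R_+$, so $g^\pm=\pm k_0\cos\theta(0)-\sin\theta(0)$ and $F(\lam)=\lam+m\cos2\theta(0)$. By Lemma \ref{L2}, $g^+$ has no zeros in $\Lambda$.

Let $\g_*>0$. By \eqref{est} and the symmetry $F(\ol\lam)=\ol{F(\lam)}$,
$$
\rho:=\limsup_{y\to+\infty}\frac{\log|F(\pm iy)|}{y}=\limsup_{y\to+\infty}\frac{\log|g^-(iy)|}{y}.
$$
Lemma \ref{key} with $a=\g_*$ gives $\rho\le2\g_*$. If $\rho<2\g_*$, then $g^-(iy)=O(e^{2ay})$ for some $a\in[0,\g_*)$, which contradicts the same lemma. Thus $\rho=2\g_*$.

By \eqref{Fb}, Theorem \ref{Lev} applies. So $F$ has $4\g_*r/\pi+o(r)$ zeros in the disc $|\lam|\le r$, and only $o(r)$ of them satisfy $\delta\le|\arg\lam|\le\pi-\delta$. Finitely many zeros are real, and the others form conjugate pairs. Lemma \ref{L2} completes the proof.
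\end{proof}

\section{Modified Fredholm determinant}\label{s6}

For $K\in\cB_2$ write $\det_2(I+K)=\det[(I+K)e^{-K}]$. We use three standard facts \cite[Chapter 9]{S05}. This determinant is continuous in $K\in\cB_2$. It equals $\prod(1+\mu_j)e^{-\mu_j}$, where $\mu_j$ are the nonzero eigenvalues of $K$, counted with algebraic multiplicity. For $K,B\in\cB_2$,
\begin{equation}\label{mult}
\det\nolimits_2\big((I+K)(I+B)\big)=\det\nolimits_2(I+K)\,\det\nolimits_2(I+B)\,e^{-\Tr KB}.
\end{equation}

\begin{lemma}\label{L3}
Let $V\in L^2(\R_+)$ vanish outside $[0,\g]$. Then $D=k_0^{-1}g^+e^{-T}$ in $\C_+$.
\end{lemma}

\begin{proof}
The range of $VR_0$ lies in $L^2((0,\g),\C^2)$. Restricting $VR_0$ to this subspace does not change its nonzero eigenvalues or their multiplicities, so we compute $D$ there. By \eqref{R0}, for $0\le x\le\g$,
$$
(R_0h)(x)=(Gh)(x)+\ell(h)\psi^+(x),\qquad \ell(h)=\frac1{k_0}\int_0^\g\vp^0(t)^\top h(t)\,dt,
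$$
where
$$
(Gh)(x)=\int_x^\g G(x,t)h(t)\,dt,\qquad
G(x,t)=\frac{\vp^0(x)\psi^+(t)^\top-\psi^+(x)\vp^0(t)^\top}{k_0}.
$$
Since $G(x,x)=J$, the function $u=Gh$ is the solution of $u'=A_0u-Jh$ with $u(\g)=0$. This has two consequences.

First, the Hilbert--Schmidt operator $K=VG$ has no nonzero eigenvalues. Indeed, if $Kh=\mu h$ with $\mu\ne0$, then $u=Gh$ solves $u'=(A_0-\mu^{-1}JV)u$ with $u(\g)=0$. So $u=0$ and $h=0$. Hence $\det_2(I+K)=1$.

Second, the Jost solution satisfies
\begin{equation}\label{Volt}
f^+=\psi^+-GVf^+ .
\end{equation}
Multiplying by $V$ gives $(I+K)Vf^+=V\psi^+$. The first component of \eqref{Volt} at $x=0$ reads $g^+=k_0(1+\ell(Vf^+))$.

Define the rank-one operator $Bh=\ell(h)Vf^+$. Then $(I+K)Bh=\ell(h)V\psi^+$, so $I+VR_0=(I+K)(I+B)$. By \eqref{mult},
$$
D=(1+\Tr B)\,e^{-\Tr(B+KB)}=\big(1+\ell(Vf^+)\big)e^{-\ell(V\psi^+)}=\frac{g^+}{k_0}\,e^{-\ell(V\psi^+)}.
$$
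Inserting the formulas for $\vp^0$ and $\psi^+$, we find that $\ell(V\psi^+)$ is the integral \eqref{T}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
The functions $g^+$, $T$ and $k_0$ are analytic in $\Lambda$, and $k_0\ne0$ there. By Lemma \ref{L3}, $D$ extends analytically to $\Lambda$ and has the same zeros as $g^+$, with the same multiplicities. Now apply Proposition \ref{P1}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C1}]
i) By \eqref{count}, formula \eqref{old} is equivalent to $\g_*=\g$. This is the first assertion. If $\g_*<\g$, then
$$
v=\theta',\qquad p=m(\cos2\theta-1),\qquad q=m\sin2\theta\qquad\text{a.e. on }(\g_*,\g).
$$
Suppose that one of these functions vanishes a.e. near $\g$. Since $\theta$ is absolutely continuous and $\theta(\g)=0$, it follows that $\theta=0$ near $\g$. Then $V=0$ a.e. near $\g$, contrary to Condition A.

ii) Take a real $\theta\in C_0^\infty(\R_+)$ with $\sup\supp\theta=\g$, and put $V=V_\theta$. This potential is smooth, and $\sup\supp V=\g$ because $\Tr V=2\theta'$. Here $\g_*=0$, so $D$ has no zeros. In fact $f^+=e^{\theta J}\psi^+$ and $g^+=k_0$, as for the free operator.
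\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Now $f^+$ is the solution of \eqref{Volt} with $\g=\infty$. Since $A_0^2=-k^2I$,
$$
G(x,t)=M_0(x,t)J=\big(I\cos k(x-t)+k^{-1}A_0\sin k(x-t)\big)J .
$$
Thus $e^{-ikx}f^+$ satisfies a Volterra equation with kernel $-e^{ik(t-x)}G(x,t)V(t)$, whose norm is at most $(1+|A_0|/|k|)|V(t)|$. The iteration series converges uniformly for $\lam$ in compact subsets of $\ol{\C}_+\setminus\{\pm m\}$ and $V$ in bounded subsets of $L^1$. So $g^+$ is analytic in $\C_+$, continuous up to $\R\setminus\{\pm m\}$, and continuous in $V\in L^1$. By \eqref{T}, the same holds for $T$. By \eqref{HS}, $D(\lam)$ is continuous in $V\in L^2$. Applying Lemma \ref{L3} to $V\mathbf 1_{[0,n]}$ and letting $n\to\infty$, we get \eqref{gD}, and with it the regularity of $D$.

The kernels of $R_0(\lam\pm i0)$ are complex conjugate. By \eqref{R0} and the symmetry of $V$, both one-sided diagonal values of $\Tr V(x)R_0(x,t)$ equal $k_0^{-1}\vp^0(x)^\top V(x)\psi^+(x)$. Hence $\Omega(\lam)=\Im T(\lam+i0)$. On $(-m,m)$ the numbers $ik$ and $k_0$ are real, so $\Omega=0$. For real $\lam$ with $|\lam|>m$, the number $k$ is real and $ik_0=(\lam+m)/k>0$, so \eqref{T} gives \eqref{Om}.

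By \eqref{Green}, we have $g^+\ne0$ and $\Im k_0<0$ in $\C_+$ and on $\R\setminus[-m,m]$. As $y\to+\infty$, we have $k_0(iy)\to-i$, $T(iy)\to i\Omega_0$ by dominated convergence, and $D(iy)\to1$ by \eqref{HS}. So the stated branches exist, and \eqref{gD} gives
$$
\arg g^+=\arg k_0+\arg D+\Im T,\qquad \arg k_0\in(-\pi,0).
$$
On $\R\setminus[-m,m]$ we have $\arg k_0=-\pi/2$, and \eqref{S} follows.

Let $V'\in L^1$ and $h=T-i\Omega_0$. Since $k_0=-i+O(\lam^{-1})$, one integration by parts in \eqref{T} gives $h=O(\lam^{-1})$ at infinity in $\ol\C_+$. Near $\pm m$ we have $h=O(|\lam\mp m|^{-1/2})$. By Cauchy's theorem, for $\lam\in\C_+$,
$$
\int_\R\frac{h(t)\,dt}{t-\lam}=2\pi i\,h(\lam),\qquad \int_\R\frac{h(t)\,dt}{t-\ol\lam}=0 .
$$
Subtracting the conjugate of the second identity from the first gives \eqref{Cauchy}.
\end{proof}

\end{document}
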